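\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\Gal{{\rm Gal}}
\def\Ker{{\rm Ker}}
\def\Hom{{\rm Hom}}
\def\Fr{{\rm Fr}}
\def\rk{{\rm rk\,}}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\ov{\overline}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\C{{\mathbb C}}
\def\H{{\rm H}}
\def\O{{\cal O}}
\def\et{{\rm \acute et}}
\def\lra{\longrightarrow}

\title{On the Brauer group of diagonal quartic surfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=15pt
\maketitle

\begin{abstract}
We give a short proof of the criterion of Ieronymou, Skorobogatov and
Zarhin for a diagonal quartic surface over $\Q$ to have no transcendental
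Brauer classes, and of their bound for the Brauer group, with smaller
constants. All primes, including $2$, are handled in the same way, by
letting a single Galois element act on the cohomology of the Fermat quartic.
\end{abstract}

\noindent{Mathematics Subject Classification: 14F22, 14J28, 11D25}

\section*{Introduction}

Fix non-zero rational numbers $a_1,\,a_2,\,a_3$ and consider the diagonal
quartic surface $D\subset\P^3_\Q$ with equation
$$x_0^4+a_1x_1^4+a_2x_2^4+a_3x_3^4=0.$$
Put $\ov D=D\times_\Q\ov\Q$. We denote by $\Br_1(D)$ the kernel of
$\Br(D)\to\Br(\ov D)$, by $\Br_0(D)$ the image of $\Br(\Q)$ in $\Br(D)$,
and by $H_D$ the subgroup $\langle -1,4,a_1,a_2,a_3\rangle\,\Q^{*4}$ of
$\Q^*$. The main theorem of E.~Ieronymou, A.N.~Skorobogatov and
Yu.G.~Zarhin \cite[Cor.~3.3]{ISZ} asserts that $\Br(D)=\Br_1(D)$ as soon as
none of $2$, $3$, $5$ lies in $H_D$. They also show that for every $D$ the
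exponent of $\Br(D)/\Br_1(D)$ divides $2^{10}\cdot3\cdot5$, and the order of
$\Br(D)/\Br_0(D)$ divides $2^{25}\cdot3^2\cdot5^2$ \cite[Cor.~4.6]{ISZ}.
In this note we give a short proof of the main theorem
(Corollary~\ref{main}) and of both bounds, with $2^{10}$ replaced by $2$ and
$2^{25}$ by $2^{21}$ (Corollary~\ref{bound}).

The proof in \cite{ISZ} has two parts. Torsion of odd order is reduced to
torsion points of an elliptic curve by means of M.~Mizukami's explicit
isomorphism between the Fermat quartic
$$X:\quad x_0^4+x_1^4+x_2^4+x_3^4=0$$
and a Kummer surface. For the prime $2$ one appeals to Ieronymou's theorem
\cite[Thm.~5.2]{I}, proved by constructing central simple algebras from a
genus one fibration and computing their residues. This prime is the
difficult one, since $\Br(\ov D)$ always has a Galois invariant element of
order $2$, and one has to show that no such element comes from $\Br(D)$.

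The group $\Br(D)/\Br_1(D)$ has since been determined completely: its odd
part by Ieronymou and Skorobogatov \cite{IS}, and its $2$-primary part by
D.~Gvirtz and Skorobogatov \cite{GS}. These results are more precise than
ours, so our contribution is the proof. The closest earlier work is
\cite{GS}, where the Kummer surface is already replaced by Weil's
description of the cohomology of $X$ in terms of Gauss sums, following
\cite{PSD}. The prime $2$ is treated there using Pham's presentation of the
integral homology of $X$, a description of the differential from the
invariants of $\Br(\ov D)$ to $\H^2(\Q,\Pic(\ov D))$, and calculations in
the cohomology of finite groups with an explicit basis of the Picard lattice
of rank $20$.

We need none of these three steps. Let $F$ be a number field over which $D$
is isomorphic to $X$, and let $p=a^2+16c^2$ be a prime that splits
completely in $F$. Weil's formula shows that, away from $p$, the classes in
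$\Br(\ov X)$ fixed by a Frobenius element at $p$ are killed by $8c$. A class
defined over $F$ has a further property: it lifts to a fixed class in
$\H^2_\et(\ov X,\mu_q)$ for some $q$. Our main observation
(Proposition~\ref{key}) is that this removes the factor $8$, so the class is
killed by $c$. On the other hand, it is classical that all prime divisors of
$c$ are fourth powers modulo $p$. Thus to exclude $\ell$-torsion we only
have to choose $p$ so that $\ell$ is not a fourth power modulo $p$.

The removal of the factor $8$ rests on a divisibility property of the
transcendental lattice of $X$ (Lemma~\ref{eight}). This lattice has been
known since the work of Mizukami, see \cite{SSL} for the history, but we
prove what we need directly from one line on $X$ in characteristic $3$. The
idea of using such lines is due to M.~Sch\"utt, T.~Shioda and R.~van Luijk
\cite{SSL}; a short character sum takes the place of their Gram
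determinants. Proposition~\ref{key} is in the spirit of Tate's derivation of
the Artin--Tate formula \cite{Tate}, and of the study of Galois descent of
Brauer classes in \cite{CTS}. The use of fourth powers of Frobenius elements
is borrowed from \cite{ISZ}, and biquadratic reciprocity was applied to
$3$- and $5$-torsion in \cite{IS}.

Besides general facts about cohomology and the Chebotarev density theorem,
we quote only the eigenspace decomposition (\ref{dec}), Weil's formula
(\ref{weil}), and textbook results on Gauss sums and biquadratic residues.
No result of \cite{I,ISZ,IS,GS} is assumed.

\section{Brauer group and the transcendental lattice}

Let $\ov\Q$ be the algebraic closure of $\Q$ in $\C$, and put
$\Ga_K=\Gal(\ov\Q/K)$ for $K\subset\ov\Q$. The $n$-torsion and the
$\ell$-primary torsion subgroups of an abelian group $A$ are denoted by
$A_n$ and $A_{\ell^\infty}$.

The cup-product $(x.y)$ makes $\La=\H^2(X(\C),\Z(1))$ a unimodular lattice
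of rank $22$. The group $G=\mu_4^4/\mu_4$ of order $64$ acts on $\ov X$ by
scaling the coordinates. Its characters are
$(z_0,z_1,z_2,z_3)\mapsto\prod z_j^{m_j}$, where $m\in(\Z/4)^4$ and
$\sum m_j=0$. Let $S$ be the set of those $m$ for which all $m_j$ are
non-zero. Apart from $\pm(1,1,1,1)$, each element of $S$ is a permutation of
some $(r,-r,s,-s)$. There is a well known decomposition
\begin{equation}
\La\otimes\C=\C h\oplus\bigoplus_{m\in S}V_m, \label{dec}
\end{equation}
where $h$ is the hyperplane class and $V_m$ is a one-dimensional space on
which $G$ acts by the character $m$, see \cite[\S7]{Del} or
\cite[\S3]{SSL}.

The holomorphic $2$-form on $X$ is an eigenvector for the character
$\chi=z_0z_1z_2z_3$. Therefore
$$e=\frac1{64}\sum_{g\in G}\big(\chi(g)+\ov\chi(g)\big)\,g\ \in\ \Q[G]$$
acts as the orthogonal projector onto $\H^{2,0}\oplus\H^{0,2}$, with kernel
$\H^{1,1}$. By the Lefschetz theorem on $(1,1)$-classes,
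$N=\La\cap\Ker(e)$ is $\Pic(\ov X)$. Its orthogonal complement is the
transcendental lattice $T=\La\cap e(\La\otimes\Q)$, of rank $2$. The element
$u=(i,1,1,1)\in G$ satisfies $u^2=-1$ on $T$. Letting $i$ act as $u$ we make
$T$ a free module of rank $1$ over $\O=\Z[i]$.

For a prime $\ell$ let $\La_\ell$, $T_\ell$, $\O_\ell$ be the tensor
products of $\La$, $T$, $\O$ with $\Z_\ell$. The group $\Ga_\Q$ acts on
$\La_\ell=\H^2_\et(\ov X,\Z_\ell(1))$ by isometries preserving $N$ and
$T_\ell$. As $\La$ is unimodular and $T$ is primitive, the cup-product gives
a surjection $\La\to\Hom(T,\Z)$ with kernel $N$. If $q$ is a power of
$\ell$, the Kummer sequence presents $\Br(\ov X)_q$ as the quotient of
$\H^2_\et(\ov X,\mu_q)=\La/q$ by $N/q$. Hence the map of Galois modules
$\H^2_\et(\ov X,\mu_q)\to\Br(\ov X)_q$ is identified with the restriction map
\begin{equation}
\Hom(\La_\ell,\Z/q)\lra\Hom(T_\ell,\Z/q). \label{res}
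\end{equation}
In particular, $\Br(\ov X)_q\simeq(\Z/q)^2$.

\begin{lem} \label{eight}
The group $e\La$ contains $\frac18T$.
\end{lem}
{\em Proof} Let $w$ generate the $\O$-module $T$, and let $n=(w.w)$. Since
$u$ is an isometry of $T$ with $u^2=-1$, the vectors $w$ and $uw$ form an
orthogonal basis, and both have square $n$. By the surjectivity of
$\La\to\Hom(T,\Z)$, the projection $e\La$ is the dual lattice of $T$, so
$e\La=\frac1nT$. Thus $(ex.ex)\in\frac1n\Z_2$ for all $x\in\La_2$. We shall
find $x\in\La_2$ with $(ex.ex)=-3/8$; this forces $8$ to divide $n$.

Smooth and proper base change identifies $\La_2$ with
$\H^2_\et(X_{\ov\F_3},\Z_2(1))$, compatibly with the cup-product and the
action of $G$. In view of the identity
$$s^4+t^4+(s+t)^4+(s-t)^4=3(s^4+4s^2t^2+t^4),$$
the surface $X_{\ov\F_3}$ contains the line $L=\{(s:t:s+t:s-t)\}$. Let $x$
be its class. An element $g=(z_0,z_1,z_2,z_3)$ of $G$ sends the point of $L$
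with parameter $(s:t)$ to a point of $L$ if and only if
$$(z_0-z_2)s+(z_1-z_2)t=0,\qquad (z_0-z_3)s-(z_1-z_3)t=0.$$
So $gL=L$ only for $g=1$, and then the intersection number is $(L.L)=-2$.
In characteristic $3$ the determinant of this system equals
$\delta=\sum_{j<k}z_jz_k$. For $g\ne1$ we have $(L.gL)=1$ if $\delta=0$, and
$(L.gL)=0$ otherwise. There are two cases.

If the $z_j$ are distinct, they are the four roots of $z^4-1$, so that
$\delta=0$ and $\chi(g)=-1$. There are $24/4=6$ such elements in $G$.

If two of the $z_j$ are equal, we scale them to $1$ and call the other two
$y$ and $z$. Then $\delta=1+2y+2z+yz=(1-y)(1-z)$. Hence the elements
$g\neq1$ of this kind with $\delta=0$ are the twelve that multiply a single
coordinate by $i$, $-1$ or $-i$. The sum of $\chi(g)$ over them is $-4$.

We obtain $\sum_g\chi(g)(L.gL)=-2-6-4=-12$, and the same value for
$\ov\chi$. Therefore $(ex.ex)=(x.ex)=-24/64=-3/8$. QED

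\medskip

For a number field $K$ let $B(K)$ be the image of $\Br(X_K)\to\Br(\ov X)$.

\begin{prop} \label{key}
Let $\ell$ be a prime, and let $\alpha=a+4ci$, where $a,\,c\in\Z$, have norm
coprime to $\ell$. Suppose that some $\sigma\in\Ga_K$ acts trivially on $N$
and acts on $T_\ell$ as multiplication by $\alpha/\ov\alpha\in\O_\ell^*$.
Then $\Br(\ov X)^{\Ga_K}_{\ell^\infty}$ is killed by $8c$, and
$B(K)_{\ell^\infty}$ is killed by $c$.
\end{prop}
{\em Proof} We have $\alpha/\ov\alpha-1=8c\cdot i/\ov\alpha$, where
$i/\ov\alpha\in\O_\ell^*$. Hence $(\sigma-1)T_\ell=8c\,T_\ell$. Any
$\sigma$-invariant homomorphism $T_\ell\to\Z/q$ vanishes on this subgroup,
which gives the first statement.

For $x\in\La_\ell$ the difference $x-ex$ lies in $N\otimes\Q_\ell$, so it is
fixed by $\sigma$. By Lemma~\ref{eight} this implies
$$(\sigma-1)\La_\ell\ =\ (\sigma-1)e\La_\ell\ \supset\
(\sigma-1)\tfrac18T_\ell\ =\ c\,T_\ell.$$
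Let $\beta\in B(K)_{\ell^\infty}$. As $\Br(X_K)$ is a torsion group, $\beta$
comes from $\Br(X_K)_q$ for some power $q$ of $\ell$, and hence, by the
Kummer sequence, from $\H^2_\et(X_K,\mu_q)$. Thus, in terms of (\ref{res}),
$\beta$ is the restriction to $T_\ell$ of a $\sigma$-invariant homomorphism
$\La_\ell\to\Z/q$. This homomorphism vanishes on $(\sigma-1)\La_\ell$, hence
on $c\,T_\ell$, and so $c\beta=0$. QED

\section{On quartic Gauss sums}

Let $p\equiv1\bmod4$ be a prime different from $\ell$. Write $p=a^2+b^2$
with $b$ even; this determines $a$ and $b$ up to sign. For a character
$\psi$ of $\F_p^*$ let $\tau(\psi)=\sum_{x\in\F_p^*}\psi(x)\zeta_p^x$, where
$\zeta_p$ is a primitive $p$-th root of unity. If $\psi$ has order $4$ and
$r\not\equiv0\bmod4$, then
\begin{equation}
\tau(\psi^r)\tau(\psi^{-r})=\psi(-1)^r\,p,\qquad
\tau(\psi)^4=\pi^3\,\ov\pi, \label{gauss}
\end{equation}
where $\pi$ is one of $a\pm bi$, see \cite{IR}, Ch.~8, \S2 and Ch.~9, \S9.

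Let $\Fr_p\in\Ga_\Q$ be any geometric Frobenius element at a place above
$p$. It fixes $i$, so it commutes with $G$. The decomposition (\ref{dec}) is
defined over $\Q(i)$, and we transfer it to $\La\otimes\ov\Q_\ell$ by
choosing an embedding $\ov\Q\subset\ov\Q_\ell$. Weil's count of points on
diagonal hypersurfaces \cite{Weil}, in its cohomological form
\cite[\S7]{Del}, says that for one of the two characters $\psi$ of order $4$
and all $m\in S$ the eigenvalue of $\Fr_p$ on $V_m$ is
\begin{equation}
p^{-2}\,\tau(\psi^{m_0})\,\tau(\psi^{m_1})\,\tau(\psi^{m_2})\,
\tau(\psi^{m_3}). \label{weil}
\end{equation}
(One factor $p^{-1}$ is due to the Tate twist.)

\begin{prop} \label{frob}
The element $\Fr_p$ acts on $T_\ell$ as multiplication by $\pi/\ov\pi$,
where $\pi$ is one of $a\pm bi$. Its square acts trivially on $N$, and so
does $\Fr_p$ itself if $p\equiv1\bmod8$.
\end{prop}
{\em Proof} The action on $T_\ell$ is $\O_\ell$-linear, so it is
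multiplication by an element of $\O_\ell$. By (\ref{gauss}) and (\ref{weil})
with $m=\pm(1,1,1,1)$ its eigenvalues are $\pi/\ov\pi$ and $\ov\pi/\pi$, so
this element is $\pi/\ov\pi$ or $\ov\pi/\pi$. The space $N\otimes\ov\Q_\ell$
is spanned by the invariant class $h$ and the $V_m$ for which $m$ is a
permutation of some $(r,-r,s,-s)$. On such a $V_m$ the eigenvalue is
$\psi(-1)^{r+s}$, and $\psi(-1)=(-1)^{(p-1)/4}$. QED

\medskip

If $p\equiv1\bmod8$, then $4$ divides $b$. For these primes we recall a
classical fact.

\begin{lem} \label{rec}
If $p=a^2+16c^2$ is a prime, then every prime divisor $\ell$ of $c$ is a
fourth power modulo $p$.
\end{lem}
{\em Proof} For $\ell=2$ this is Gauss's theorem that $2$ is a fourth power
modulo any prime of the form $x^2+64y^2$ \cite[Thm.~4.23]{Cox}. For odd
$\ell$ choose signs so that $a$ and $\ell^*=\pm\ell$ are $1$ modulo $4$.
Then $\pi=a+4ci$ and $\ell^*$ are primary, and biquadratic reciprocity
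\cite[Ch.~9, \S\S8--9]{IR} gives
$$\Big(\frac{\ell^*}{\pi}\Big)_4=\Big(\frac{\pi}{\ell}\Big)_4=
\Big(\frac{a}{\ell}\Big)_4=1.$$
The second equality holds since $\pi\equiv a\bmod\ell$, and the third since
$a$ and $\ell$ are coprime rational integers. Thus $\ell^*$ is a fourth
power in $\O/\pi=\F_p$. So is $-1$, because $p\equiv1\bmod8$. QED

\section{A criterion for $\Br(D)=\Br_1(D)$}

Let $F=\Q(i,\sqrt2,\sqrt[4]{a_1},\sqrt[4]{a_2},\sqrt[4]{a_3})$. This is the
field generated over $\Q(i)$ by the fourth roots of the elements of $H_D$.
It is Galois over $\Q$, contains $\mu_8$, and $\Gal(F/\Q(i))$ is killed by
$4$. Rescaling the coordinates gives an isomorphism $D_F\simeq X_F$, and
with it the inclusions
\begin{equation}
\Br(D)/\Br_1(D)\subset B(F),\qquad
\Br(\ov D)^{\Ga_\Q}\subset\Br(\ov X)^{\Ga_F}. \label{incl}
\end{equation}
The following piece of Kummer theory also appears in \cite{I} and
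\cite{ISZ}.

\begin{lem} \label{kummer}
If $d\in\Q^*$ is a fourth power in $F$, then $d\in H_D$.
\end{lem}
{\em Proof} By Kummer theory over $\Q(i)$ we have $d\in z^4H_D$ for some
$z\in\Q(i)^*$. Since $z^4$ is real, $z$ is a rational multiple of a power of
$1+i$. It remains to note that $(1+i)^4=-4\in H_D$. QED

\medskip

The next theorem contains Thm.~3.2, Prop.~4.1 and Cor.~4.5 of \cite{ISZ},
as well as the result on $2$-primary torsion quoted there from \cite{I}.

\begin{theo} \label{diag}
{\rm (a)} The group $\Br(D)/\Br_1(D)$ is killed by $30$, and
$\Br(\ov D)^{\Ga_\Q}$ is killed by $240$.

{\rm (b)} Let $\ell$ be a prime not contained in $H_D$. Then
$\Br(D)/\Br_1(D)$ has no element of order $\ell$. If $\ell$ is odd, the same
is true for $\Br(\ov D)^{\Ga_\Q}$.
\end{theo}
{\em Proof} By (\ref{incl}) we can replace the two groups by $B(F)$ and
$\Br(\ov X)^{\Ga_F}$.

(a) Fix a prime $\ell$. For any prime $p\equiv1\bmod4$, $p\ne\ell$, whether
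or not it ramifies in $F$, the element $\sigma=\Fr_p^4$ lies in $\Ga_F$. By
Proposition~\ref{frob} it acts trivially on $N$, and acts on $T_\ell$ as
$\alpha/\ov\alpha$ with $\alpha=\pi^4$. Take $p=5$ if $\ell\ne5$, and $p=13$
if $\ell=5$. Since
$$(1\pm2i)^4=-7\mp24i,\qquad(3\pm2i)^4=-119\pm120i,$$
Proposition~\ref{key} applies with $c=\pm6$ and $c=\pm30$, respectively.

(b) By Lemma~\ref{kummer} the Galois extension $F'=F(\sqrt[4]\ell)$ of $\Q$
is strictly larger than $F$. The Chebotarev density theorem provides an odd
prime $p\ne\ell$ and a Frobenius element $\Fr_p$ which is trivial on $F$ but
not on $F'$. As $\Fr_p$ fixes $\mu_8$, we have $p\equiv1\bmod8$, so
$p=a^2+16c^2$. As $\Fr_p$ moves every root of $t^4-\ell$, the number $\ell$
is not a fourth power modulo $p$. By Lemma~\ref{rec}, $\ell$ does not divide
$c$. In view of Proposition~\ref{frob} we can apply Proposition~\ref{key} to
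$\sigma=\Fr_p$. It gives $B(F)_{\ell^\infty}=0$, and also
$\Br(\ov X)^{\Ga_F}_{\ell^\infty}=0$ when $\ell$ is odd. QED

\begin{cor}[Ieronymou--Skorobogatov--Zarhin] \label{main}
We have $\Br(D)=\Br_1(D)$ whenever $H_D$ contains none of the numbers $2$,
$3$, $5$.
\end{cor}
{\em Proof} By Theorem~\ref{diag} the group $\Br(D)/\Br_1(D)$ is killed by
$30$ and has no element of order $2$, $3$ or $5$. QED

\section{A bound for $|\Br(D)/\Br_0(D)|$}

To bound the algebraic part without appealing to machine computations we use
a standard estimate.

\begin{lem} \label{grp}
If a finite $2$-group $P$ acts on a free abelian group $M$ of finite rank,
then $|\H^1(P,M)|$ divides $2^{\rk M-\rk M^P}$.
\end{lem}
{\em Proof} If $P=\{1,g\}$ has order $2$, then $\H^1(P,M)$ is killed by $2$
and is a quotient of $\Ker(1+g)$, which has rank $\rk M-\rk M^P$. If
$|P|>2$, choose a normal subgroup $P_1$ of order $2$. By the
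inflation-restriction sequence $|\H^1(P,M)|$ divides
$|\H^1(P/P_1,M^{P_1})|\cdot|\H^1(P_1,M)|$, and we conclude by induction. QED

\begin{cor} \label{bound}
For any $a_1,\,a_2,\,a_3\in\Q^*$ the group $\Br(D)/\Br_1(D)$ embeds into
$(\Z/30)^2$, and $|\Br(D)/\Br_0(D)|$ is a divisor of
$2^{21}\cdot3^2\cdot5^2$.
\end{cor}
{\em Proof} The first claim follows from Theorem~\ref{diag}~(a), since
$\Br(\ov D)_{30}\simeq(\Z/30)^2$.

The action of $\Ga_\Q$ on $N$ factors through a finite quotient. By the
Chebotarev density theorem each element of $\Ga_F$ acts on $N$ as some
$\Fr_p$ with $p\equiv1\bmod8$, hence trivially by Proposition~\ref{frob}.
Thus $\Ga_\Q$ acts on $\Pic(\ov D)\simeq\Z^{20}$ through the $2$-group
$P=\Gal(F/\Q)$. The Hochschild--Serre spectral sequence embeds
$\Br_1(D)/\Br_0(D)$ into $\H^1(\Ga_\Q,\Pic(\ov D))=\H^1(P,\Pic(\ov D))$. As
$P$ fixes the hyperplane class, the order of this group divides $2^{19}$ by
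Lemma~\ref{grp}. QED

\medskip

\noindent{\bf Remark} If, as in \cite{ISZ}, one uses M.~Bright's computation
\cite{Bright} that $|\Br_1(D)/\Br_0(D)|$ divides $2^5$, then $2^{21}$ can be
replaced by $2^7$.

\end{document}
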